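\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{tikz}
\title{A Short Proof of the Pinwheel Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\par\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Background}

Outer billiards goes back to Neumann [{\bf N}], and became widely known when Moser [{\bf M}] proposed it as a crude model of planetary motion. Let $P$ be a compact convex polygon. From a point $p\notin P$, draw the tangent ray that keeps $P$ on its right. If this ray meets $P$ in a single vertex $v$, set $\phi(p)=2v-p$. If it contains an edge, leave $\phi(p)$ undefined. This is the {\it outer billiards map}.

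Far from $P$, the map $\phi^2$ repeats one translation until the point enters a certain strip, and then switches to another translation. This picture underlies the boundedness theorem for quasirational polygons, due to Vivaldi--Shaidenko [{\bf VS}], Ko{\l}odziej [{\bf Ko}] and Gutkin--Sim\'anyi [{\bf GS}]. Schwartz found that the strips also govern the dynamics close to $P$. He used this for kites in [{\bf S1}] and [{\bf S2}], and established it for all polygons without parallel sides in [{\bf S3}], under the name of the Pinwheel Theorem.

The proof in [{\bf S3}] is the only one we know in this generality. It classifies the tiles on which $\phi^2$ is a translation, estimates their positions, compares $P$ with its mirror image, and runs an induction over a family of trees. Here we give a proof that takes about two pages and needs none of these steps.

The idea is to work from the middle point $x=\phi(p)$. Both $p$ and $\phi^2(p)$ have the form $2u-x$, with $u$ a vertex of $P$, and so do all the points that the pinwheel map visits between them. Each decision of the pinwheel map then reduces to an inequality about $x$ alone, which can be read off from the two tangent lines through $x$.

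Several ingredients come from earlier work. The spokes, and the route along them that the pinwheel orbit takes, are Schwartz's [{\bf S3}, \S 2.3]. The points $2u-x$ occur in [{\bf S3}, \S 7.8] in the limiting case where $x$ is a vertex of $P$. Sorting tangent lines by the edge directions, as we do to define our section, amounts to using the cones of [{\bf GS}]; Bedaride [{\bf B}] relates these cones to the strips. Lemma \ref{calipers} is the rotating calipers principle of Shamos [{\bf Sh}] and Toussaint [{\bf T}], and is essentially [{\bf S3}, Lemma 3.1]. We prove everything that we use. Our comparisons with [{\bf S3}], and the numbering we quote, refer to its arXiv version.

\subsection{The Main Result}

We keep the conventions of [{\bf S3}]. Let $P$ be a {\it nice\/} $n$-gon, meaning that no two sides are parallel. Angles of lines are measured counterclockwise, mod $180^\circ$. List the edges as $e_j$, $j\in\Z$, with $e_{j+n}=e_j$, so that their angles $\theta_j$ satisfy
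$$\theta_j<\theta_{j+1}; \hskip 30pt \theta_{j+n}=\theta_j+180^\circ.$$
Direct the edges clockwise around $P$. Let $v_j$ be the head of $e_j$, and let $w_j$ be the vertex farthest from the line of $e_j$. Let $h_j$ be the affine function that equals $0$ on $e_j$ and $1$ at $w_j$. Thus $h_j(P)=[0,1]$. The $j$th {\it pinwheel strip\/} and its vector are
$$\Sigma_j=\{0\le h_j\le 2\}; \hskip 30pt V_j=2(w_j-v_j).$$

The {\it pinwheel map\/} $\psi^*$ acts on $\R^2_n=\R^2\times\Z/n$, whose elements we call {\it states}. It is given by
\begin{equation}
\label{def}
\psi^*(y,j-1)=\left\{
\begin{array}{ll}
(y+V_j,\,j-1) & \mbox{if } h_j(y)<0,\\
(y,\,j) & \mbox{if } 0<h_j(y)<2,\\
(y-V_j,\,j-1) & \mbox{if } h_j(y)>2,
\end{array}\right.
\end{equation}
and is undefined when $y\in\partial\Sigma_j$. So the point steps toward $\Sigma_j$ until it is inside, and then the index advances.

Put $\psi=\phi^2$ outside $P$, and let $\psi$ fix each interior point of $P$. Write $\pi(y,j)=y$. A {\it section\/} is a right inverse $\iota:\R^2\to\R^2_n$ of $\pi$.

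\begin{theorem}[Pinwheel]
\label{main}
Every nice $n$-gon has a section $\iota$ with the following property. Whenever $\psi(p)$ is defined, there are $k\in\{1,\dots,2n-1\}$ and $\ell\in\{1,\dots,3n-2\}$ such that the iterates below are defined and
$$\pi\circ(\psi^*)^k\circ\iota(p)=\psi(p); \hskip 30pt (\psi^*)^\ell\circ\iota(p)=\iota(\psi(p)).$$
\end{theorem}

The first identity is [{\bf S3}, Theorem 1.1]. The second, which can be iterated, is the stronger form reached in [{\bf S3}, Corollary 2.5]. The bound given there is $3n$ in both cases.

\subsection{A Corollary}

Call a forward orbit {\it unbounded\/} if it is defined for all time and lies in no bounded set. Call two forward orbits of the same map {\it equivalent\/} if they meet. We recover the main application of the theorem, [{\bf S3}, Corollary 1.2], in the following form.

\begin{corollary}
\label{orbits}
For a nice polygon, $\iota$ induces a bijection between the equivalence classes of unbounded forward orbits of $\psi$ and those of $\psi^*$. If $O$ is such an orbit of $p$, and $O^*$ is the forward orbit of $\iota(p)$, then $O$ and $\pi(O^*)$ agree outside a compact set.
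\end{corollary}

\subsection{Outline of the Paper}

In \S 2 we deduce Theorem \ref{main} from three geometric lemmas, and in \S 3 we prove each of them in a paragraph. That completes the proof. The remaining material is supplementary. In \S 4 we derive Corollary \ref{orbits}. In \S 5 we show that the bound $2n-1$ is sharp for odd $n\ge5$, and that the proof extends to polygons with parallel sides.

\section{The Main Argument}

\subsection{Spokes}

The $j$th {\it spoke\/} is the pair $S_j=\{v_j,w_j\}$. A {\it support line\/} is a line that meets $P$ but not its interior.

\begin{lemma}
\label{calipers}
For $\theta_{j-1}\le\theta\le\theta_j$, the two support lines of angle $\theta$ are the lines of that angle through $v_j$ and through $w_j$. The spoke $S_{j+1}$ consists of $w_j$ and the tail of $e_j$.
\end{lemma}

\subsection{The View from a Point}

Let $x\notin P$. The smallest cone with apex $x$ that contains $P$ is bounded by two rays, with directions $\alpha<\beta<\alpha+180^\circ$. The polygon lies to the left of the first ray and to the right of the second. So $\phi(x)$, if defined, lies on the second ray, and $\phi^{-1}(x)$, if defined, lies on the first. We call the lines of angles $\alpha$ and $\beta$ through $x$ the {\it incoming\/} and {\it outgoing\/} tangents.

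Define integers $a=a(x)\le b=b(x)$ by
$$\theta_{a-1}<\alpha\le\theta_a; \hskip 30pt \theta_{b-1}<\beta\le\theta_b.$$
They are determined up to adding the same multiple of $n$ to both. Our section is
\begin{equation}
\iota(x)=(x,\,b(x)-1).
\end{equation}
For $x\in P$ we put $\iota(x)=(x,0)$. The outgoing tangent of a point is the incoming tangent of its image, so
\begin{equation}
\label{match}
a(\phi(x))\equiv b(x) \pmod n.
\end{equation}

\begin{lemma}
\label{sweep}
If $x$ is in the image of $\phi$, then $0<h_j(x)\le1$ for $a\le j<b$. Moreover, $b-a\le n-1$.
\end{lemma}

\begin{lemma}
\label{exit}
If $\phi(x)=2w-x$, then either $w=w_b$ and $h_b(x)>0$, or $w=v_b$ and $h_b(x)<0$.
\end{lemma}

\subsection{Three Moves}

Fix a point $x$. For a vertex $u$ of $P$, write
$$\langle u,j\rangle=(2u-x,\,j-1).$$
The points $2v_j-x$ and $2w_j-x$ differ by $V_j$. Since $h_j$ is affine,
\begin{equation}
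\label{heights}
h_j(2v_j-x)=-h_j(x); \hskip 30pt h_j(2w_j-x)=2-h_j(x).
\end{equation}
Substituting into Equation \ref{def}, we find that $\psi^*$ acts as follows.
$$
\begin{array}{lll}
{\rm (A)} & \langle v_j,j\rangle\mapsto\langle w_j,j\rangle & \mbox{if } h_j(x)>0,\\[2pt]
{\rm (B)} & \langle w_j,j\rangle\mapsto\langle w_j,j+1\rangle & \mbox{if } 0<h_j(x)<2,\\[2pt]
{\rm (C)} & \langle w_j,j\rangle\mapsto\langle v_j,j\rangle & \mbox{if } h_j(x)<0.
\end{array}
$$

\subsection{Proof of Theorem \ref{main}}

An interior point of $P$ is interior to every strip, so for such a point we take $k=1$ and $\ell=n$. Now suppose that $p\notin P$ and that $q=\psi(p)$ is defined. Put $x=\phi(p)$, and let $a=a(x)$ and $b=b(x)$. Then
$$p=2v-x; \hskip 30pt q=2w-x,$$
where $v$ and $w$ are the unique points of $P$ on the incoming and outgoing tangents of $x$. Equation \ref{match} gives $\iota(p)=\langle v,a\rangle$, and Lemma \ref{calipers} gives $v\in S_a$.

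\medskip\noindent
{\bf Step 1.} Suppose that the orbit of $\iota(p)$ has reached $\langle u,j\rangle$, with $u\in S_j$ and $a\le j<b$. By Lemma \ref{sweep} we have $0<h_j(x)\le1$. So the orbit makes move (A) if $u=v_j$, and then in either case makes move (B). It arrives at $\langle w_j,j+1\rangle$, and $w_j\in S_{j+1}$ by Lemma \ref{calipers}. By induction, after at most $2(b-a)\le2n-2$ moves the orbit is at $\langle u,b\rangle$ for some $u\in S_b$.

\medskip\noindent
{\bf Step 2.} By Lemma \ref{exit}, $w\in S_b$ as well. If $u\ne w$, the same lemma supplies the inequality for move (A) or (C), whichever takes $\langle u,b\rangle$ to $\langle w,b\rangle$. Thus the orbit reaches $\langle w,b\rangle=(q,b-1)$ after $k\le2n-1$ moves in all. We have $k\ge1$ because $v\ne w$. This is the first identity.

\medskip\noindent
{\bf Step 3.} By Equation \ref{match} we may take $a(q)=b$. Lemma \ref{sweep}, applied to $q=\phi(x)$, shows that $q$ is interior to $\Sigma_j$ for $b\le j<b(q)$. So the next $b(q)-b\le n-1$ moves only advance the index, and they end at $(q,b(q)-1)=\iota(q)$. This is the second identity, with $\ell\le 3n-2$.
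\endproof

\begin{center}
\begin{tikzpicture}[scale=1.3]
\draw[gray] (-0.4,1.6)--(0.6,-0.4)--(-0.4,-2.4)--(-2.4,-0.4)--cycle;
\fill[gray!35] (-1,0)--(0,1)--(0.5,0)--(0,-1)--cycle;
\draw[dashed] (-0.4,1.6)--(0.4,0.4)--(0.6,-0.4);
\draw[very thick,->] (-0.4,1.6)--(-0.4,-2.4);
\draw[very thick,->] (-0.4,-2.4)--(-2.4,-0.4);
\draw[very thick,->] (-2.4,-0.4)--(0.6,-0.4);
\fill (0.4,0.4) circle (1.2pt) node[right]{$x$};
\node[above] at (-0.4,1.6) {$p$};
\node[right] at (0.6,-0.4) {$q$};
\node[right] at (0,1.05) {$v$};
\node[right] at (0.5,0) {$w$};
\node at (-0.05,0.1) {$P$};
\end{tikzpicture}

{\bf Figure 2.1:} Outer billiards (dashed), and the pinwheel orbit (bold) running through the vertices of $2P-x$.
\end{center}

\section{The Geometric Lemmas}

\subsection{Proof of Lemma \ref{calipers}}

Turn the picture so that $e_j$ is the bottom edge. Then $w_j$ is the top vertex and, since the edges run clockwise, $v_j$ is the left end of $e_j$. The two support lines of a slightly negative slope touch $P$ at $v_j$ and $w_j$. The two of a slightly positive slope touch $P$ at the right end of $e_j$ and at $w_j$. As the angle varies, the contact points can change only when the lines become parallel to an edge. Hence the contact points are $v_j$ and $w_j$ for all $\theta\in(\theta_{j-1},\theta_j)$, and the first statement extends to the closed interval by continuity. The same conclusion for $j+1$ identifies the second pair of contact points as $S_{j+1}$.
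\endproof

\subsection{Proof of Lemma \ref{sweep}}

If $a\le j<b$ then $\alpha\le\theta_j<\beta$. So the line through $x$ parallel to $e_j$ meets $P$, which means that $0\le h_j(x)\le1$. If $h_j(x)=0$, this line contains $e_j$ and is therefore one of the two tangents of $x$. It is not the outgoing one, because $\theta_j<\beta$. It is not the incoming one, which meets $P$ in a single point because $x$ is in the image of $\phi$. Hence $h_j(x)>0$. Finally, $x\notin P$, so $h_i(x)<0$ for some $i$. The range $a\le j<b$ must omit the class of $i$ mod $n$, and so $b-a\le n-1$.
\endproof

\subsection{Proof of Lemma \ref{exit}}

The outgoing tangent meets $P$ only at $w$, so $w\in S_b$ by Lemma \ref{calipers}. Direct this line from $x$ to $w$, and pivot it counterclockwise about $w$ through the angle $\theta_b-\beta\in[0,180^\circ)$. By Lemma \ref{calipers} it remains a support line, so $P$ stays on its right. The point $x$ started on the line, behind the pivot, so it ends on the line or to its left. If $w=w_b$, the final line is $\{h_b=1\}$, and we get $h_b(x)\ge1$. If $w=v_b$, the final line is $\{h_b=0\}$, and we get $h_b(x)\le0$. Equality is impossible in the latter case, since the outgoing tangent would then contain $e_b$.
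\endproof

\section{Unbounded Orbits}

In this section we prove Corollary \ref{orbits}.

\subsection{The Correspondence}

Suppose that the forward $\psi$-orbit $O$ of a point is defined for all time, and let $O^*$ be the forward orbit of its image under $\iota$. By Theorem \ref{main}, $O^*$ is a concatenation of blocks, running from $\iota(p)$ to $\iota(\psi(p))$ for the successive $p\in O$. The blocks have uniformly bounded diameter. Hence $O\subset\pi(O^*)$, and $O$ is unbounded exactly when $O^*$ is. Also, equivalent orbits go to equivalent orbits.

Consider the block of a point $p$ far from $P$, in the notation of \S 2.4. The cone at $x$ is narrower than every gap $\theta_{j+1}-\theta_j$, so $b\le a+1$. The block therefore visits only $p$, $q$ and, if $b=a+1$, the point $2w_a-x$. In the latter case $w_a\in\{v,w\}$. Otherwise $v$ and $w$ would be the two ends of $e_a$, by Lemma \ref{calipers}, and then every line through $x$ that meets $P$ would meet $e_a$. But Lemma \ref{sweep} says that the parallel to $e_a$ through $x$ meets $P$ and misses $e_a$.

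So $O$ and $\pi(O^*)$ agree outside a compact set $K$ that depends only on $P$. If $O_1^*$ and $O_2^*$ are unbounded and equivalent, they share a state lying over a point outside $K$, and this point belongs to both $O_1$ and $O_2$. Thus the correspondence is injective on classes.

\subsection{Surjectivity}

Take any unbounded forward $\psi^*$-orbit. While its index is constant, its point moves along a segment that ends in the next strip. So the orbit contains a state $(y,j)$ with $y$ interior to $\Sigma_j$ and as far from $P$ as we like. The outgoing tangent of such a point is nearly parallel to $e_j$, so $\iota(y)$ is $(y,j)$ or $(y,j-1)$. Since $\psi^*(y,j-1)=(y,j)$, the orbit of $\iota(y)$ is unbounded and equivalent to the given one.

It remains to see that the $\psi$-orbit of $y$ is defined for all time. If not, it reaches a point $p\notin P$ at which $\psi$ is undefined, and the orbit of $\iota(y)$ reaches $\iota(p)$. If $\phi(p)$ is undefined, then $h_{b(p)}(p)=0$, so $\psi^*$ is undefined at $\iota(p)$. Otherwise $x=\phi(p)$ exists and $h_b(x)=0$ for $b=b(x)$. Step 1 still applies, and leads to $\langle u,b\rangle$ with $u\in S_b$. By Equation \ref{heights} we have $2u-x\in\partial\Sigma_b$, so $\psi^*$ is undefined there. Both cases contradict the fact that the orbit of $\iota(y)$ is defined for all time.
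\endproof

\section{Two Complements}

\subsection{Sharpness}

For odd $n\ge5$, no choice of section improves the bound $k\le2n-1$. Start with a regular $(n-2)$-gon, and replace its bottom edge by a convex chain of three nearly horizontal edges $e_{-1},e_0,e_1$ of equal length. Then $w_1,\dots,w_{n-2}$ are the distinct original vertices, and $w_{n-1}=w_1$. The ends $v_1$ and $v_0=v_n$ of $e_0$ are the two new vertices.

Choose $x$ very near $v_1$, with $h_0(x)<0<h_1(x)$. Then $v=v_1$, $w=v_n$, $a=1$ and $b=n$. Steps 1 and 2 run through the vertices $v_1,w_1,\dots,w_{n-1},v_n$. Consecutive terms are distinct, so $q$ is first reached after exactly $2n-1$ moves. The point $p=2v_1-x$ is interior to every strip except $\Sigma_1$. Hence an orbit starting at any other state over $p$ merely advances its index until it reaches $\iota(p)$, and takes longer.

\subsection{Parallel Sides}

Schwartz suggests in [{\bf S3}, \S 1.2] that the theorem should have a version for all convex polygons. Here is one. List the edges so that $\theta_j\le\theta_{j+1}$, breaking ties in any $n$-periodic way. When $\theta_j=\theta_{j+1}$ the farthest vertex is ambiguous, and we choose
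$$w_j=\mbox{head of } e_{j+1}; \hskip 30pt w_{j+1}=\mbox{tail of } e_j.$$
Just before the angle $\theta_j$, the support lines touch $P$ at the heads of these two edges, which form $S_j$. At the angle $\theta_j$, they pass through the two points of $S_{j+1}$. Just after it, they touch $P$ at the two tails, one of which is $w_{j+1}$. So Lemma \ref{calipers} remains true. Nothing else in \S\S 2--3 uses niceness. With this convention, Theorem \ref{main} holds for every convex $n$-gon.

\section{References}

\noindent[{\bf B}] N. Bedaride, {\it A characterization of quasi-rational polygons}, arXiv:1012.1495.

\medskip\noindent[{\bf GS}] E. Gutkin and N. Sim\'anyi, {\it Dual polygonal billiards and necklace dynamics}, Comm. Math. Phys. {\bf 143} (1992), 431--449.

\medskip\noindent[{\bf Ko}] R. Ko{\l}odziej, {\it The antibilliard outside a polygon}, Bull. Polish Acad. Sci. Math. {\bf 37} (1989), 163--168.

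\medskip\noindent[{\bf M}] J. Moser, {\it Is the solar system stable?}, Math. Intelligencer {\bf 1} (1978), 65--71.

\medskip\noindent[{\bf N}] B. H. Neumann, {\it Sharing ham and eggs}, Iota, Manchester University Mathematics Students' Journal (1959).

\medskip\noindent[{\bf S1}] R. E. Schwartz, {\it Unbounded orbits for outer billiards I}, J. Mod. Dyn. {\bf 1} (2007), 371--424.

\medskip\noindent[{\bf S2}] R. E. Schwartz, {\it Outer Billiards on Kites}, Annals of Mathematics Studies {\bf 171}, Princeton University Press (2009).

\medskip\noindent[{\bf S3}] R. E. Schwartz, {\it Outer billiards and the pinwheel map}, J. Mod. Dyn. {\bf 5} (2011), 255--283; arXiv:1004.3025.

\medskip\noindent[{\bf Sh}] M. I. Shamos, {\it Computational Geometry}, Ph.D. thesis, Yale University (1978).

\medskip\noindent[{\bf T}] G. T. Toussaint, {\it Solving geometric problems with the rotating calipers}, Proc. IEEE MELECON '83, Athens (1983).

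\medskip\noindent[{\bf VS}] F. Vivaldi and A. V. Shaidenko, {\it Global stability of a class of discontinuous dual billiards}, Comm. Math. Phys. {\bf 110} (1987), 625--640.

\end{document}
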